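\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hst}{\mathcal H^*}
\newcommand{\Nat}{\mathbb N}
\newcommand{\Om}{\boldsymbol\Omega}
\newcommand{\J}{\boldsymbol J}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\da}{{\downarrow}}
\newcommand{\R}{\mathrel{\mathcal R}}

\title{A short proof of Breuvart's characterization\\ of the models of $\Hst$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Breuvart proved that three properties of an extensional approximable K-model coincide: hyperimmunity, full abstraction for $\Hst$, and inequational full abstraction for $\Hst$. We give a short proof of this theorem in which only ordinary $\lambda$-terms are interpreted. One induction reduces full abstraction to the inequalities whose left side is a variable. When such an inequality fails in the model, head reduction of its right side computes a bound that refutes hyperimmunity. The proof needs no interpretation of infinite trees and no extension of the calculus, and it does not assume the description of $\Hst$ by B\"ohm trees.
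\end{abstract}

\section*{Introduction}

The theory $\Hst$ identifies two $\lambda$-terms when no context can tell them apart by head normalization. Hyland \cite{Hyl76} and Wadsworth \cite{Wad76} showed that it is the theory of Scott's model $D_\infty$. Their method later gave sufficient conditions for other models to have this theory \cite{Gou95,Man09}.

A necessary and sufficient condition was found by Breuvart \cite{Bre14,Bre16}, for Krivine's K-models that are extensional and approximable. Every element of such a model unfolds as an arrow $a_1\to a_2\to\cdots$, where the $a_i$ are finite sets of elements. One can move to an element of some $a_i$, unfold that element, and go on. The model is \emph{hyperimmune} when this cannot be done forever with the successive indices $i$ bounded by a recursive function. Breuvart's theorem (Theorem~\ref{th:main}) says that this condition is equivalent to full abstraction, both equational and inequational.

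We know of two earlier proofs, both due to Breuvart. The semantical one \cite{Bre16} interprets infinite B\"ohm trees coinductively and shows that this interpretation is invariant under infinite $\eta$-expansion. It relates it to the interpretation of terms through quasi-finite trees, their plays, a tree version of hyperimmunity and K\"onig's lemma. It then concludes by the Hyland--Wadsworth description of $\Hst$. The operational one \cite{Bre18} works in an extension of the $\lambda$-calculus by tests indexed by the elements of the model, whose theory has to be developed first.

The proof given here uses none of these constructions. Write $\sqsubseteq$ for the observational preorder. To validate $M\sqsubseteq N$ in an approximable model, it is enough to compare each \emph{finite} approximant of $M$ with the \emph{whole} of $N$. This is an induction on the approximant, and the only cases it leaves open are inequalities $x\sqsubseteq P$, created by $\eta$-expansion. For such a $P$, head reduction terminates on $P$, on the arguments of its head normal form, on their arguments, and so on. The branching of this tree is therefore recursively bounded. An element that lies in the interpretation of $x$ but not of $P$ can be pushed down the tree forever, which is what hyperimmunity forbids.

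Several ingredients come from earlier work. The closest is that of Breuvart, Manzonetto and Ruoppolo \cite[\S7]{BMR18}, who prove the analogous theorem for relational graph models, a different class built on multisets and unordered webs. The reduction to $\eta$-expansions of variables, and the link between their recursive trees and hyperimmunity, appear there. Their reduction passes through an auxiliary relation on infinite B\"ohm trees, which the induction above makes unnecessary. Our simulations are the one-sided form of Lassen's extensional head normal form bisimulations \cite{Las99,Las06}. Lemma~\ref{lem:bohm} is a known fact, for which we include a brief proof by B\"ohm's permutators \cite{Boh68}; see \cite[\S10.3]{Bar84} and \cite{BL96} for this technique and \cite{Las06} for a coinductive treatment. In the converse direction, the counterexample and the antichain argument are those of \cite{Bre16}, which generalize \cite{CDZ87}. We only shorten their verification.

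Apart from textbook facts (Propositions~\ref{prop:syntax} and~\ref{prop:model}), the one result we import is the classical approximation theorem for $D_\infty$. It is used once, in Lemma~\ref{lem:Jobs}.

\section{Preliminaries and result}

\subsection{Preliminaries}

\subsubsection{Posets}
For a subset $A$ of a poset $D$, let $\da A$ be its downward closure. Let $\mathcal I(D)$ be the set of downward closed subsets of $D$, and $\mathcal A_f(D)$ the set of its finite antichains. The letters $a,b$ always denote finite antichains.

\subsubsection{$\lambda$-calculus}
We follow \cite{Bar84}. We write $\boldsymbol I=\lambda x.x$ and $\Om=(\lambda x.xx)(\lambda x.xx)$. We also write $\boldsymbol\Theta$ for a fixed point combinator, $\underline n$ for the Church numerals, and $\boldsymbol S$ for their successor.

A term $M$ \emph{converges} if its head reduction terminates, and \emph{diverges} otherwise. In the first case the reduction ends with a term $\lambda x_1\dots x_n.y\,M_1\cdots M_j$, which we call \emph{the head normal form} of $M$. We call $n$ the \emph{arity} of $M$.

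\begin{proposition}[{\cite[\S\S6.3, 6.4, 8.3]{Bar84}}]\label{prop:syntax}\leavevmode
\begin{enumerate}
\item[(a)] If $M=_\beta N$ and $M$ converges, then $N$ converges. Their head normal forms are then $\lambda\vec x.y\,M_1\cdots M_j$ and $\lambda\vec x.y\,N_1\cdots N_j$, with $M_i=_\beta N_i$ for all $i$.
\item[(b)] If $M$ diverges, so do $MN$ and $M[N/x]$.
\item[(c)] For every recursive $g:\Nat\to\Nat$ there is a closed term $G$ with $G\,\underline n=_\beta\underline{g(n)}$ for all $n$.
\end{enumerate}
\end{proposition}

\begin{definition}
The \emph{observational preorder} $M\sqsubseteq N$ holds if $C[N]$ converges for every context $C$ such that $C[M]$ converges. The theory $\Hst$ is the associated equivalence, written $\equiv$.
\end{definition}

The preorder $\sqsubseteq$ is closed under contexts and contains $=_\beta$. Hence it is closed under substitution.

\begin{definition}
The \emph{truncation} $M^{[d]}$ is $\Om$ if $d=0$ or if $M$ diverges. Otherwise
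\[
M^{[d]}=\lambda\vec x.y\,M_1^{[d-1]}\cdots M_j^{[d-1]},
\]
where $\lambda\vec x.y\,M_1\cdots M_j$ is the head normal form of $M$.
\end{definition}

By Proposition~\ref{prop:syntax}(a), $\beta$-convertible terms have the same truncations.

\subsection{K-models}

\begin{definition}[\cite{Kri93,Bre16}]
An \emph{extensional K-model} is a nonempty\footnote{Nonemptiness is tacit in \cite{Bre16}. The empty poset is vacuously hyperimmune and identifies all terms.} poset $D$ with a bijection $(a,\alpha)\mapsto(a\to\alpha)$ from $\mathcal A_f(D)\times D$ to $D$ such that
\[
(a\to\alpha)\le(b\to\beta)\quad\Longleftrightarrow\quad b\subseteq\da a\ \text{ and }\ \alpha\le\beta .
\]
\end{definition}

For every $m$, an element $\alpha$ unfolds uniquely as $a_1\to\cdots\to a_m\to\alpha'$. The antichain $a_i$ does not depend on $m\ge i$, and we denote it by $\alpha[i]$.

An \emph{environment} $\rho$ maps variables to $\mathcal I(D)$. The interpretation $\sem M_\rho\in\mathcal I(D)$ is defined by
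\begin{align*}
\sem x_\rho&=\rho(x),\\
\sem{\lambda x.M}_\rho&=\{a\to\alpha\mid\alpha\in\sem M_{\rho[x:=\da a]}\},\\
\sem{MN}_\rho&=\{\alpha\mid (b\to\alpha)\in\sem M_\rho\text{ for some }b\subseteq\sem N_\rho\}.
\end{align*}
We write $M\le_D N$ if $\sem M_\rho\subseteq\sem N_\rho$ for all $\rho$, and $=_D$ for the associated equivalence. In \cite{Bre16} a term is interpreted by the graph of the continuous map $\rho\mapsto\sem M_\rho$. Inclusion of these graphs is the relation $\le_D$.

\begin{proposition}[\cite{Kri93,Ber00}]\label{prop:model}
The preorder $\le_D$ is closed under contexts and contains $=_{\beta\eta}$.
\end{proposition}

Both directions of the proof use the following instance of the three clauses above. Let $x,y_1,\dots,y_m$ be distinct variables, let $\alpha=a_1\to\cdots\to a_m\to\alpha'$, and let $\rho'=\rho[y_1:=\da a_1,\dots,y_m:=\da a_m]$. Then
\begin{equation}\label{eq:key}
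\alpha\in\sem{\lambda y_1\dots y_m.x\,P_1\cdots P_m}_\rho
\quad\Longleftrightarrow\quad
\begin{array}{l}
\text{there is }(b_1\to\cdots\to b_m\to\alpha')\in\rho(x)\\
\text{with }b_i\subseteq\sem{P_i}_{\rho'}\text{ for all }i.
\end{array}
\end{equation}

\begin{definition}
The model $D$ is \emph{approximable} if, for all $M$ and $\rho$,
\[
\sem\Om_\rho=\emptyset\qquad\text{and}\qquad\sem M_\rho=\bigcup_{d\in\Nat}\sem{M^{[d]}}_\rho .
\]
\end{definition}

In \cite{Bre16} the union ranges over all finite approximants of the B\"ohm tree of $M$, with undefined leaves interpreted by $\emptyset$. This is the same condition, because the truncations are cofinal among those approximants.

Scott's model $D_\infty$ over the two-point lattice is the extensional K-model freely generated by one element $*$ with $*=\emptyset\to *$ (see \cite{Kri93,Ber00}). Its poset is the increasing union of the sets
\[
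D_0=\{*\},\qquad D_{h+1}=\{a\to\alpha\mid a\subseteq D_h,\ \alpha\in D_h\}.
\]

\begin{proposition}[{\cite{Hyl76,Wad76}; see \cite[\S19.2]{Bar84} and \cite[\S17.3]{BDS13}}]\label{prop:Dinf}
The model $D_\infty$ is approximable.
\end{proposition}

\subsection{The result}

\begin{definition}[\cite{Bre16}]
Given $g:\Nat\to\Nat$, a \emph{$g$-chain} in $D$ is an infinite sequence $(\alpha_n)_{n\ge0}$ such that
\[
\alpha_{n+1}\in\alpha_n[1]\cup\dots\cup\alpha_n[g(n)]\qquad\text{for all }n.
\]
The model $D$ is \emph{hyperimmune} if it has no $g$-chain with $g$ recursive.
\end{definition}

Only the bound $g$ is required to be recursive. The chain itself is arbitrary.

\begin{example}\label{ex:Dinf}
In $D_\infty$ every $*[i]$ is empty, and $\alpha\in D_{h+1}$ implies $\alpha[i]\subseteq D_h$ for all $i$. So there is no $g$-chain for any $g$, and $D_\infty$ is hyperimmune.
\end{example}

\begin{theorem}[Breuvart \cite{Bre16}]\label{th:main}
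Let $D$ be an approximable extensional K-model. These three conditions are equivalent:
\begin{enumerate}
\item[(1)] $D$ is hyperimmune;
\item[(2)] $D$ is inequationally fully abstract for $\Hst$, that is, $\le_D$ coincides with $\sqsubseteq$;
\item[(3)] $D$ is fully abstract for $\Hst$, that is, $=_D$ coincides with $\equiv$.
\end{enumerate}
\end{theorem}

\section{Proof}

We compare $\sqsubseteq$ and $\le_D$ through relations that match two terms one head normal form at a time. These are introduced in Section~\ref{sec:sim}. The implication $(1)\Rightarrow(2)$ is Theorem~\ref{th:forward}, the implication $(2)\Rightarrow(3)$ is immediate, and $(3)\Rightarrow(1)$ is Theorem~\ref{th:backward}. Throughout, $D$ is an extensional K-model.

\subsection{Simulations}\label{sec:sim}

Let $M$ have head normal form $\lambda x_1\dots x_n.y\,M_1\cdots M_j$. For $r\ge n$, the \emph{$r$-expansion} of $M$ is
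\[
\lambda x_1\dots x_r.y\,M_1\cdots M_j\,x_{n+1}\cdots x_r ,
\]
where $x_1,\dots,x_r$ are distinct and not free in $M$. It is $\beta\eta$-convertible to $M$, and its body is $\beta$-convertible to $Mx_1\cdots x_r$.

\begin{definition}\label{def:sim}
A relation $\mathcal R$ on terms is a \emph{simulation} if the following holds whenever $M\R N$ and $M$ converges. The term $N$ converges and, if $r$ is the larger of the two arities, the $r$-expansions of $M$ and $N$ have the forms
\begin{equation}\label{eq:sim}
\lambda x_1\dots x_r.y\,M_1\cdots M_k\quad\text{and}\quad\lambda x_1\dots x_r.y\,N_1\cdots N_k,
\qquad\text{with }M_i\R N_i\text{ for all }i.
\end{equation}
This is required for every choice of distinct names $x_1,\dots,x_r$ not free in $MN$.
\end{definition}

\begin{lemma}\label{lem:bohm}
The preorder $\sqsubseteq$ is contained in a simulation.
\end{lemma}

\begin{proof}
Let $T_q=\lambda z_1\dots z_qw.w\,z_1\cdots z_q$. Given a map $\pi$ from variables to $\Nat$, let $M^\pi$ be the result of substituting $T_{\pi(x)}$ for each free variable $x$ of $M$. Write $\pi\ge p$ if all values of $\pi$ are at least $p$, and define
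\[
M\preceq N\quad\Longleftrightarrow\quad\text{there is $p$ such that }M^\pi\sqsubseteq N^\pi\text{ for all }\pi\ge p.
\]
This relation contains $\sqsubseteq$ and is invariant under $=_\beta$. Moreover $M\preceq N$ implies $Mx\preceq Nx$. We show that it is a simulation.

Let $M\preceq N$, where $M$ has head normal form $\lambda x_1\dots x_n.y\,M_1\cdots M_j$. The term $(Mx_1\cdots x_n)^\pi=_\beta T_{\pi(y)}M_1^\pi\cdots M_j^\pi$ converges when $\pi\ge j$. So $(Nx_1\cdots x_n)^\pi$ converges for some $\pi$, and $N$ converges by Proposition~\ref{prop:syntax}(b).

Let $r$ be the larger arity, and let $P=y\,M_1\cdots M_k$ and $Q=y'N_1\cdots N_l$ be the bodies of the two $r$-expansions. Applying $M$ and $N$ to $x_1,\dots,x_r$ gives $P\preceq Q$, say with a bound $p\ge\max(k,l)$. Take any $\pi\ge p$, and put $s=\pi(y)-k$ and $t=\pi(y')-l$. For all terms $A_1,A_2,\dots$ we have
\begin{equation}\label{eq:perm}
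\begin{aligned}
P^\pi A_1\cdots A_{s+1}&=_\beta A_{s+1}\,M_1^\pi\cdots M_k^\pi\,A_1\cdots A_s,\\
Q^\pi A_1\cdots A_{t+1}&=_\beta A_{t+1}\,N_1^\pi\cdots N_l^\pi\,A_1\cdots A_t.
\end{aligned}
\end{equation}
Suppose $s\ne t$. Apply $P^\pi$ and $Q^\pi$ to $\max(s,t)+1$ arguments, of which $A_{s+1}$ is a variable and the others are $\Om$. The first result converges and the second diverges, contradicting $P^\pi\sqsubseteq Q^\pi$.

Hence $\pi(y)-k=\pi(y')-l$ for every $\pi\ge p$. This forces $y=y'$, since otherwise we could increase $\pi(y)$ alone. It follows that $k=l$. Finally, for $i\le k$, take $A_{s+1}=\lambda z_1\dots z_{\pi(y)}.z_i$ in \eqref{eq:perm}. We obtain $M_i^\pi\sqsubseteq N_i^\pi$ for every $\pi\ge p$, that is, $M_i\preceq N_i$.
\end{proof}

\subsection{Hyperimmunity implies full abstraction}

\subsubsection{The case of a variable}

\begin{lemma}\label{lem:var}
Let $D$ be hyperimmune and let $\mathcal R$ be a simulation. If $x$ is a variable and $x\R N$, then $x\le_D N$.
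\end{lemma}

\begin{proof}
Call \emph{node} a pair $(z,P)$ where $z$ is a variable and $z\R P$. The term $z$ converges with arity $0$. So, by Definition~\ref{def:sim}, the term $P$ converges, its head normal form is
\[
\lambda y_1\dots y_m.z\,P_1\cdots P_m,
\]
and $(y_1,P_1),\dots,(y_m,P_m)$ are nodes. We call them the \emph{children} of $(z,P)$, taking for $y_1,\dots,y_m$ the first variables not free in $zP$.

This defines a finitely branching tree with root $(x,N)$. The children of a node are computed by head reduction, which terminates at every node. Hence the finite list of nodes of depth $n$ is computable from $n$. Let $g(n)$ be the largest number of children of a node of depth $n$, or $0$ if there is no such node. Then $g$ is recursive.

Say that $\alpha\in D$ \emph{fails at} $(z,P)$ if $\alpha\in\rho(z)\setminus\sem P_\rho$ for some $\rho$. In that case write $\alpha=a_1\to\cdots\to a_m\to\alpha'$ and let $\rho'=\rho[y_1:=\da a_1,\dots,y_m:=\da a_m]$. If we had $a_i\subseteq\sem{P_i}_{\rho'}$ for all $i$, then \eqref{eq:key} with $b_i=a_i$ would give $\alpha\in\sem P_\rho$. So there is $i\le m$ such that some element of $a_i=\alpha[i]$ lies outside $\sem{P_i}_{\rho'}$. Since $a_i\subseteq\rho'(y_i)$, this element fails at the child $(y_i,P_i)$.

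If $x\not\le_D N$, some $\alpha_0$ fails at the root. Iterating the last step gives a sequence $(\alpha_n)_{n\ge0}$ in which $\alpha_n$ fails at a node of depth $n$, and $\alpha_{n+1}\in\alpha_n[i]$ for some $i\le g(n)$. This is a $g$-chain, which contradicts hyperimmunity.
\end{proof}

\subsubsection{The general case}

\begin{lemma}\label{lem:general}
If $D$ is hyperimmune and approximable, every simulation $\mathcal R$ is contained in $\le_D$.
\end{lemma}

\begin{proof}
By approximability it suffices to show that $M\R N$ implies $M^{[d]}\le_D N$. We use induction on $d$. If $d=0$ or $M$ diverges, then $M^{[d]}=\Om$ has empty interpretation.

Otherwise take the expansions \eqref{eq:sim}. Let $M_1,\dots,M_j$ be the arguments of the head normal form of $M$, so that $M_{j+1},\dots,M_k$ are variables. For $i\le j$ we have $M_i^{[d-1]}\le_D N_i$ by induction. For $i>j$ we have $M_i\le_D N_i$ by Lemma~\ref{lem:var}. Therefore
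\[
M^{[d]}\ =_\eta\ \lambda\vec x.y\,M_1^{[d-1]}\cdots M_j^{[d-1]}\,M_{j+1}\cdots M_k
\ \le_D\ \lambda\vec x.y\,N_1\cdots N_k\ =_{\beta\eta}\ N. \qedhere
\]
\end{proof}

\begin{theorem}\label{th:forward}
If $D$ is hyperimmune and approximable, then $\le_D$ coincides with $\sqsubseteq$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:bohm} and~\ref{lem:general}, $M\sqsubseteq N$ implies $M\le_D N$.

The converse is the usual adequacy argument. Let $\rho$ send every variable to the whole of $D$. We claim that $M$ converges if and only if $\sem M_\rho\ne\emptyset$. If $M$ diverges, all its truncations are $\Om$, so $\sem M_\rho=\emptyset$. If $M$ converges, then $M\vec x=_\beta y\,M_1\cdots M_j$ for suitable $\vec x$. Since $\rho(y)$ contains $\emptyset\to\cdots\to\emptyset\to\alpha$ for every $\alpha$, we get $\sem{M\vec x}_\rho=D\neq\emptyset$. The clause for application then gives $\sem M_\rho\ne\emptyset$.

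Now $M\le_D N$ implies $\sem{C[M]}_\rho\subseteq\sem{C[N]}_\rho$ for every context $C$. By the claim, $M\sqsubseteq N$.
\end{proof}

\subsection{Full abstraction implies hyperimmunity}

In this section $D$ is approximable and has a $g$-chain $(\alpha_n)_{n\ge0}$ with $g$ recursive. We exhibit two observationally equivalent terms that $D$ separates.

\subsubsection{The counterexample}

As in \cite{Bre16}, we use closed terms $\J_n$ such that
\begin{equation}\label{eq:J}
\J_n\,x\ =_\beta\ \lambda y_1\dots y_{g(n)}.x\,(\J_{n+1}\,y_1)\cdots(\J_{n+1}\,y_{g(n)}).
\end{equation}
To build them, let $E=\lambda uvxy.v\,(x\,(u\,y))$. For closed $U$, induction on $m$ gives
\[
\underline m\,(E\,U)\,\boldsymbol I\,x\ =_\beta\ \lambda y_1\dots y_m.x\,(U y_1)\cdots(U y_m).
\]
Take $G$ from Proposition~\ref{prop:syntax}(c), and put
\[
\J=\boldsymbol\Theta\,\bigl(\lambda fv.G\,v\,(E\,(f\,(\boldsymbol S\,v)))\,\boldsymbol I\bigr),
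\qquad \J_n=\J\,\underline n .
\]
Then $\J_n=_\beta\underline{g(n)}\,(E\,\J_{n+1})\,\boldsymbol I$, and \eqref{eq:J} follows.

\begin{lemma}\label{lem:Jobs}
We have $\J_0\,x\equiv x$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ consist of the pairs $(z,P)$ and $(P,z)$, where $z$ is a variable and $P=_\beta\J_n\,z$ for some $n$. By \eqref{eq:J} and Proposition~\ref{prop:syntax}(a), such a $P$ has head normal form $\lambda y_1\dots y_{g(n)}.z\,P_1\cdots P_{g(n)}$ with $P_i=_\beta\J_{n+1}\,y_i$. The $g(n)$-expansion of $z$ is $\lambda y_1\dots y_{g(n)}.z\,y_1\cdots y_{g(n)}$. So $\mathcal R$ is a simulation.

The model $D_\infty$ is approximable and hyperimmune (Proposition~\ref{prop:Dinf} and Example~\ref{ex:Dinf}). By Lemma~\ref{lem:general}, $\mathcal R$ is contained in $\le_{D_\infty}$, which is $\sqsubseteq$ by Theorem~\ref{th:forward}.
\end{proof}

\subsubsection{Denotational separation}

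\begin{lemma}\label{lem:sep}
For all $d,n,x,\rho$ and every $\gamma\in\sem{(\J_n\,x)^{[d]}}_\rho$:
\begin{enumerate}
\item[(i)] $\gamma\in\rho(x)$;
\item[(ii)] if $\gamma=\alpha_n$, then $\gamma$ is not maximal in $\rho(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=0$ the interpretation is empty. For $d>0$, put $m=g(n)$, write $\gamma=a_1\to\cdots\to a_m\to\gamma'$, and let $\rho'=\rho[y_1:=\da a_1,\dots,y_m:=\da a_m]$. By \eqref{eq:J} and \eqref{eq:key}, there is
\[
\delta=(b_1\to\cdots\to b_m\to\gamma')\in\rho(x)
\qquad\text{with}\qquad
b_i\subseteq\sem{(\J_{n+1}\,y_i)^{[d-1]}}_{\rho'}\ \text{ for all }i.
\]
The induction hypothesis (i) gives $b_i\subseteq\da a_i$ for all $i$. So $\gamma\le\delta$, which proves (i).

Suppose that $\gamma=\alpha_n$ and that $\gamma$ is maximal in $\rho(x)$. Then $\delta=\gamma$, so $b_i=a_i$ for all $i$. By the definition of a $g$-chain, $\alpha_{n+1}\in a_i=b_i$ for some $i\le m$. Thus $\alpha_{n+1}\in\sem{(\J_{n+1}\,y_i)^{[d-1]}}_{\rho'}$. But $a_i$ is an antichain, so $\alpha_{n+1}$ is maximal in $\da a_i=\rho'(y_i)$. This contradicts the induction hypothesis (ii).
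\end{proof}

\begin{theorem}\label{th:backward}
An approximable extensional K-model that has a $g$-chain with $g$ recursive is not fully abstract for $\Hst$.
\end{theorem}

\begin{proof}
Choose $\rho$ with $\rho(x)=\da\{\alpha_0\}$, so that $\alpha_0$ is a maximal element of $\sem x_\rho$. By Lemma~\ref{lem:sep}(ii), $\alpha_0\notin\sem{(\J_0\,x)^{[d]}}_\rho$ for every $d$. By approximability, $\alpha_0\notin\sem{\J_0\,x}_\rho$. So $D$ separates $\J_0\,x$ from $x$, although these terms are equivalent by Lemma~\ref{lem:Jobs}.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section*{Conclusion}

Recursive functions enter the proof at two places. In Lemma~\ref{lem:var}, a term that simulates a variable yields a recursive bound. In \eqref{eq:J}, a recursive bound yields such a term. In both places, formula \eqref{eq:key} matches one level of the term with one step of a chain. The rest of the argument does not involve computability.

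The description of $\Hst$ by infinite $\eta$-expansion, which \cite{Bre16} takes as an input, comes out here in coinductive form. Indeed, $\sqsubseteq$ is contained in a simulation by Lemma~\ref{lem:bohm}, and it contains every simulation by Lemma~\ref{lem:general} and Theorem~\ref{th:forward} applied to $D_\infty$. So it is the largest simulation.

We have said nothing about quasi-approximability, the auxiliary property through which the proof of \cite{Bre16} passes, since Theorem~\ref{th:main} no longer requires it. Approximability itself is used in both directions. The argument therefore does not bear on Breuvart's conjecture that every fully abstract K-model is approximable.

\end{document}
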